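\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{remi}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
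\newcommand{\pow}[1]{\llbracket #1\rrbracket}
\newcommand{\lau}[1]{(\!(#1)\!)}
\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\qrsp}{\mathrm{qrsp}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\isomto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
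\DeclareMathOperator{\Hom}{Hom}

\title[The syntomic realization functor]{A short construction of the syntomic realization functor for Shimura varieties of abelian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be odd and let $\mc G$ be a reductive group over $\Z_p$. We show that, on a smooth formal scheme over an unramified base, every crystalline $\mc G(\Z_p)$-local system of minuscule Hodge type comes from a prismatic $F$-gauge with $\mc G$-structure. This gives a short proof of the theorem of Imai--Kato--Youcis that integral canonical models of Shimura varieties of abelian type carry a syntomic realization functor.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Shimura variety is expected to carry a family of motives with additional structure. This family is out of reach in general, but its realizations can often be built directly. Over the $p$-adic completion $\mf X$ of an integral model, the finest realization available takes values in the prismatic $F$-gauges of Drinfeld and Bhatt--Lurie, that is, in sheaves on the stack $\mf X^\syn$ (see \cite{Bha23}). Its existence in the abelian-type case is the main theorem of Imai--Kato--Youcis \cite{IKY23}.

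To state it, let $(\mb G,\mb X)$ be a Shimura datum of abelian type, $\mc G$ a reductive $\Z_p$-model of $\mb G_{\Q_p}$, and $\K^p\subseteq\mb G(\A_f^p)$ a neat compact open subgroup. Let $\ms S_{\K^p}$ be the integral canonical model of level $\mc G(\Z_p)\K^p$ at a $p$-adic place of the reflex field. The rigid space $(\wh{\ms S}_{\K^p})_\eta$ carries a universal $\mc G^c(\Z_p)$-local system $\omega_{\K^p,\an}$, where $\mc G^c$ is a certain central quotient of $\mc G$. Write $\mu_h^c$ for the Hodge cocharacter of $\mc G^c$ (see \S\ref{ss:shimura-notation}).

\begin{thmi}[{Imai--Kato--Youcis; see Theorem \ref{thm:shimura}}]\label{thmi:A}
Suppose that $p$ is odd. There is an exact $\Z_p$-linear $\otimes$-functor
\[
\omega_{\K^p,\syn}\colon\Rep_{\Z_p}(\mc G^c)\to\Vect\big((\wh{\ms S}_{\K^p})^\syn\big)
\]
with an isomorphism $T_\et\circ\omega_{\K^p,\syn}\simeq\omega_{\K^p,\an}$. This pair is unique up to unique isomorphism, and $\omega_{\K^p,\syn}$ is of type $-\mu_h^c$.
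\end{thmi}

We know of two earlier proofs. The one in \cite{IKY23} first produces a prismatic $F$-crystal with $\mc G^c$-structure, using the prismatic cohomology of an abelian scheme, the Tannakian results of \cite{IKY24}, and an auxiliary Shimura datum. It then finds the type of this $F$-crystal by comparing complete local rings with the deformation spaces of Faltings and Ito, through the integral crystalline functor of \cite{IKY25}, and by applying Artin approximation. An equivalence of categories finally converts the $F$-crystal into an $F$-gauge. The proof of Madapusi--Youcis \cite{MY26} starts from the Siegel case and proceeds by reduction of structure group and descent along central covers. It uses the geometry of the moduli stacks of $F$-gauges from \cite{GM24}, as well as intermediate results of \cite{IKY23,IKY24,IKY25}.

\medskip

\noindent\textbf{Crystalline local systems of minuscule type.} Both proofs obtain the integral structure from abelian schemes and then transport it. We show that the integral structure is automatic.

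\begin{thmi}[{see Theorem \ref{thm:general}}]\label{thmi:B}
Let $k$ be a perfect field of odd characteristic $p$, let $\mf X$ be a smooth $p$-adic formal $W(k)$-scheme, let $\mc G$ be a reductive group over $\Z_p$, and let $\mu$ be a minuscule cocharacter of $\mc G_{W(k)}$. Every crystalline $\mc G(\Z_p)$-local system on $\mf X_\eta$ of Hodge type $\mu$ is the \'etale realization of a unique $\mc G$-object in $\Vect(\mf X^\syn)$, and this object is of type $\mu$.
\end{thmi}

The hypotheses of Theorem \ref{thmi:B} concern only $\Q_p$-local systems. For Shimura varieties the Hodge type is standard, and crystallinity reduces to a computation at a single special point (Proposition \ref{prop:crystalline}).

Like \cite{IKY23}, we start from the theorem of Guo--Reinecke \cite{GR24} and Du--Liu--Moon--Shimizu \cite{DLMS24}. It attaches to a crystalline local system a vector bundle on $\Spec(A)\setminus V(p,I)$ for each prism $(A,I)$ over $\mf X$. In general these bundles do not extend over $V(p,I)$, and the theorem provides no $F$-gauge. We proceed in three steps.
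\begin{enumerate}[leftmargin=.8cm]
\item A reflexive relative Breuil--Kisin module of height at most $p-1$ is projective, as one sees from the annihilators of its $\Ext$ modules (Lemma \ref{lem:projective}). The adjoint representation has height at most $2$, because $\mu$ is minuscule. This is where we use that $p$ is odd.
\item Hence the whole $\mc G$-torsor extends over the Breuil--Kisin prism. Its Frobenius has relative position $\mu$ everywhere, because a minuscule orbit in the affine Grassmannian is closed (Proposition \ref{prop:normal-form}).
\item Over the perfection of that prism the Frobenius takes the form $a\mu(d)\phi$, where $d$ generates $I$. The $F$-gauge can be read off from this formula (\S\ref{ss:construction}).
\end{enumerate}
Beyond what enters the construction of $\ms S_{\K^p}$ itself, the proof uses no Dieudonn\'e theory, Hodge tensors, deformation theory, or moduli of $F$-gauges. It uses no result of \cite{IKY23,IKY24,IKY25,MY26}.

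\begin{remi}
Each step has antecedents. Lemma \ref{lem:projective} is modelled on the purity arguments of Vasiu--Zink \cite{VZ10}. Projectivity of relative Breuil--Kisin modules under small ramification was proved by Liu--Moon \cite{LM20} for weights in $[0,1]$ (see also \cite{DLMS24}). Extending a torsor by means of an affine quotient $\GL_n/\mc G$ is an idea of Colliot-Th\'el\`ene--Sansuc \cite{CTS79}, used in this subject in \cite{Kis10} and \cite{IKY24}. The use of closed subschemes of the affine Grassmannian to control a Frobenius is familiar from the theory of local models (e.g., \cite{Pap23}). The filtration in step (3) is the saturated Nygaardian filtration of Guo--Li \cite{GL23}. Normal forms like ours appear in \cite{ALB23} and \cite{Ito23}, and \cite{IKY23} also passes to a perfectoid cover in order to invert $\phi$.
\end{remi}

\begin{remi}
Both \cite{IKY23} and \cite{MY26} prove more than Theorem \ref{thmi:A}, notably a Serre--Tate theorem and a characterization of $\ms S_{\K^p}$, and \cite{MY26} also treats $p=2$ and data beyond abelian type. We do not reprove those results. The pointwise mapping property for smooth schemes stated for $p>3$ in \cite[\S1.1]{MY26} is close in spirit to Theorem \ref{thmi:B}. What we offer is the short proof, and we claim no priority for the statement of Theorem \ref{thmi:B}.
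\end{remi}

\noindent\textbf{Notation and conventions.}
\begin{itemize}[leftmargin=.25in,label=$\diamond$]
\item The prime $p$ is odd throughout. Reductive group schemes have connected fibers.
\item $\Rep_{\Z_p}(\mc G)$ is the category of representations of $\mc G$ on finite free $\Z_p$-modules. A \emph{$\mc G$-object} in an exact $\Z_p$-linear $\otimes$-category $\mc C$ is an exact $\Z_p$-linear $\otimes$-functor $\Rep_{\Z_p}(\mc G)\to\mc C$.
\item On a $\Z_p$-scheme we identify $\mc G$-torsors $P$ with $\mc G$-objects $\Lambda\mapsto P(\Lambda)$ in vector bundles (see \cite[Theorem 1.2]{Bro13}).
\item We write $\phi$ for the Frobenius of a ring, and $\varphi$ for that of a module, in either its semilinear or its linearized form.
\item A \emph{tensor construction} on $V$ is a finite direct sum of objects $V^{\otimes a}\otimes(V^\vee)^{\otimes b}$. Over a field of characteristic $0$, every representation of a reductive group is a direct summand of a tensor construction on any given faithful representation.
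\end{itemize}

\section{\texorpdfstring{Prismatic $F$-gauges}{Prismatic F-gauges} for crystalline local systems of minuscule type}

In this section we prove Theorem \ref{thmi:B}. Shimura varieties play no role here.

\begin{nota}\label{nota:general}
Throughout this section:
\begin{itemize}[leftmargin=.25in]
\item $k$ is a perfect field of characteristic $p$, and $W=W(k)$;
\item $\mf X$ is a smooth $p$-adic formal $W$-scheme, with rigid generic fiber $\mf X_\eta$;
\item $\mc G$ is a reductive group over $\Z_p$, with center $\mc Z$ and Lie algebra $\mf g$;
\item $\mu\colon\bb G_{m,W}\to\mc G_W$ is minuscule, i.e., its weights on $\mf g_W$ lie in $\{-1,0,1\}$;
\item for $\Lambda$ in $\Rep_{\Z_p}(\mc G)$, the weight decomposition under $\mu$ is $\Lambda_W=\bigoplus_j\Lambda_j$, and we put $\Lambda_j'=(1\otimes\phi)^{-1}(\Lambda_j)$, so that also $\Lambda_W=\bigoplus_j\Lambda'_j$.
\end{itemize}
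\end{nota}

\subsection{Some preliminaries on \texorpdfstring{$F$-crystals and $F$-gauges}{F-crystals and F-gauges}}\label{ss:prelim}

We first state the results from $p$-adic Hodge theory that we use.

\medskip

\noindent\textbf{Analytic prismatic $F$-crystals.} For a prism $(A,I)$ put $U(A)=\Spec(A)\setminus V(p,I)$. This open set is its own preimage under $\phi$. An \emph{analytic prismatic $F$-crystal} $\mc E$ on $\mf X$ consists of vector bundles $\mc E_A$ on $U(A)$ and isomorphisms $\varphi\colon\phi^*\mc E_A[1/I]\isomto\mc E_A[1/I]$, for $(A,I)$ in the absolute prismatic site $\mf X_\Prism$, compatible with base change. Inverting $I$ and completing $p$-adically gives a \emph{Laurent $F$-crystal}.

\begin{thm}[Bhatt--Scholze, Guo--Reinecke]\label{thm:GR}\leavevmode
\begin{enumerate}[leftmargin=.8cm]
\item There is a bi-exact $\otimes$-equivalence, compatible with pullback, between Laurent $F$-crystals on $\mf X$ and $\Z_p$-local systems on $\mf X_\eta$ \textup{(\cite[Corollaries 3.7 and 3.8]{BS23})}.
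\item The resulting $\otimes$-functor $T_\et$ is an equivalence from analytic prismatic $F$-crystals on $\mf X$ to the category $\Loc^\crys_{\Z_p}(\mf X_\eta)$ of crystalline $\Z_p$-local systems. Prismatic $F$-crystals in vector bundles form a full subcategory of its source \textup{(\cite[Theorem A and Proposition 3.7]{GR24})}.
\end{enumerate}
\end{thm}

Over a point, the Frobenius of an $F$-crystal determines the Hodge filtration. We use the covariant functor $D_\dR$, so that the filtration of $D_\dR(\Q_p(1))$ jumps at $-1$.

\begin{thm}[{Kisin; \cite[Theorem 1.2.1]{Kis10}, cf.\ \cite[\S7]{BS23}}]\label{thm:Kisin}
Let $F$ be a finite unramified extension of $W[1/p]$, and consider the prism $(\mc O_F\pow u,(d))$ with $\phi(u)=u^p$ and $d=u-p$. Let $\mc E$ be an analytic prismatic $F$-crystal on $\Spf(\mc O_F)$, and $N$ its module of sections over $\mc O_F\pow u[1/p]$. There is an isomorphism
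\[
\phi^*N/d\,\phi^*N\simeq D_\dR(T_\et(\mc E)[1/p]),
\]
natural in $\mc E$ and compatible with tensor products, under which $\Fil^i$ is the image of the submodule $\{m\in\phi^*N:\varphi(m)\in d^iN\}$.
\end{thm}

\begin{defn}\label{defn:Hodge-type}
A $\mc G$-object $\omega$ in $\Loc^\crys_{\Z_p}(\mf X_\eta)$ has \emph{Hodge type $\mu$} if, for each $F$ as above and each $x$ in $\mf X(\mc O_F)$, the filtered fiber functor $\Lambda\mapsto D_\dR(\omega(\Lambda)_x[1/p])\otimes_F\ov F$ is isomorphic to $\Lambda\mapsto\Lambda_{\ov F}$ with the filtration $\Fil^i=\bigoplus_{j\geqslant i}\Lambda_j\otimes_W\ov F$.
\end{defn}

\noindent\textbf{Prismatic $F$-gauges.} Let $\mf X_\qrsp$ be the site of quasiregular semiperfectoid rings $S$ with a quasi-syntomic map $\Spf(S)\to\mf X$. Let $(\Prism_S,I)$ be the initial prism of such an $S$. The ring $\Prism_S/I$ is $p$-completely flat over $S$ (see \cite[\S7]{BS22}), and so is $p$-torsion free. Thus $V(p,I)$ is locally cut out by a regular sequence of length two, and
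\begin{equation}\label{eq:Hartogs}
\Gamma(U(\Prism_S),\mc O)=\Prism_S.
\end{equation}
Put $\mc N^i=\{a\in\Prism_S:\phi(a)\in I^i\}$ for $i\in\Z$, so that $\mc N^i=\Prism_S$ for $i\leqslant0$. Consider the graded ring $\mc R_S=\bigoplus_{i\in\Z}\mc N^it^{-i}$ and the maps
\[
\tau\colon\mc R_S\to\Prism_S,\quad at^{-i}\mapsto a,\qquad\qquad
\sigma\colon\mc R_S\to\bigoplus_{i\in\Z}I^it^{-i},\quad at^{-i}\mapsto\phi(a)t^{-i}.
\]
We use the following foundational facts.
\begin{enumerate}[label=(G\arabic*),leftmargin=1.2cm]
\item\label{G1} The stack $S^{\mc N}$ is the $(p,I)$-adic completion of $[\Spec(\mc R_S)/\bb G_m]$, and $S^\syn$ is obtained from it by identifying the two open copies of $\Spf(\Prism_S)$ given by $\tau$ and $\sigma$ (\cite[\S5.5 and \S6.1]{Bha23}, \cite[Theorem 6.11.5]{GM24}). So a vector bundle on $S^\syn$ is specified by a finite free graded $\mc R_S$-module $\mc M$ together with a graded $\sigma$-semilinear map
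\[
\Phi\colon\mc M\to\bigoplus_{i\in\Z}(I^i\otimes\tau^*\mc M)\,t^{-i}
\]
whose linearization is bijective. Its underlying $F$-crystal is $\tau^*\mc M$, with the Frobenius obtained from $\Phi$ by setting $t=1$ (\cite[Remark 6.3.4]{Bha23}).
\item\label{G2} The categories $\Vect(S^\syn)$ form a stack on $\mf X_\qrsp$ with global sections $\Vect(\mf X^\syn)$, and exactness can be tested locally (\cite[Remark 5.5.18]{Bha23}, \cite[Proposition 2.29]{GL23}). Laurent $F$-crystals also satisfy quasi-syntomic descent (\cite[\S2]{BS23}).
\item\label{G3} The functor sending an object of $\Vect(\mf X^\syn)$ to its underlying $F$-crystal is fully faithful (\cite[\S2]{GL23}, see also \cite[Proposition 8.1.9]{Ito23}). We need this only for uniqueness.
\end{enumerate}
The \'etale realization $T_\et$ of an $F$-gauge is that of its underlying $F$-crystal.

\begin{defn}\label{defn:type-mu}
A $\mc G$-object in $\Vect(\mf X^\syn)$ is \emph{of type $\mu$} if, locally on $\mf X_\qrsp$, its pullback to $S^{\mc N}$ is isomorphic to the $\mc G$-object $\Lambda\mapsto\bigoplus_j\Lambda'_j\otimes_W\mc R_S\,t^{-j}$.
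\end{defn}

This is the notion used in \cite{IKY23}. It is phrased there with the Breuil--Kisin twists $\mc O\{-j\}$ on $S^{\mc N}$, which locally on $S$ are the graded modules $\mc R_S\,t^{-j}$.

\subsection{A projectivity criterion for Breuil--Kisin modules}

A \emph{chart} is an \'etale map $\Spf(R)\to\mf X$, with $R/p$ a domain, together with a $p$-adically \'etale map $W\langle x_1^{\pm1},\dots,x_n^{\pm1}\rangle\to R$. To \emph{shrink} a chart around a point is to replace $\Spf(R)$ by a connected affine \'etale neighborhood of that point. Let $\phi$ be the Frobenius lift on $R$ that extends the one on $W$ and has $\phi(x_i)=x_i^p$. Set
\[
\mf S=R\pow u=R\pow d,\qquad\phi(u)=u^p,\qquad d=u-p,\qquad U=U(\mf S).
\]
Then $(\mf S,(d))$ is an object of $\mf X_\Prism$. The ring $\mf S$ is a regular Noetherian domain, and $\phi\colon\mf S\to\mf S$ is flat. The complement of $U$ is defined by the prime $(p,u)$, which has height two and lies in the Jacobson radical.

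\begin{lem}\label{lem:projective}
Let $M$ be a finitely generated reflexive $\mf S$-module and let $0\leqslant h\leqslant p-1$. If multiplication by $d^h$ on $\phi^*M$ factors as a composite of linear maps $\phi^*M\to M\to\phi^*M$, then $M$ is projective.
\end{lem}

\begin{proof}
Since $\mf S$ is regular, it suffices to show that $C=\Ext^i_{\mf S}(M,\mf S)$ vanishes for each $i>0$. Let $J$ be the annihilator of $C$. As $\phi$ is flat, $\Ext^i_{\mf S}(\phi^*M,\mf S)=\phi^*C$, and this module has annihilator $\phi(J)\mf S$. Multiplication by $d^h$ on $\phi^*C$ factors through $C$, so
\begin{equation}\label{eq:annihilator}
d^hJ\subseteq\phi(J)\mf S.
\end{equation}
For $f$ in $\mf S$ let $f_0$ be its image in $\mf S/(p,u)=R/p$, and let $J_0\subseteq R/p$ be the image of $J$. We read \eqref{eq:annihilator} in the ring
\[
\mf S/(p,u^p)=\bigoplus_{j=0}^{p-1}(R/p)\,u^j.
\]
Here $\phi(f)=f_0^p$, so all the coefficients of an element of $\phi(J)\mf S$ lie in $J_0^2$. The coefficient of $u^h$ in $d^hf=u^hf$ is $f_0$. Hence $J_0=J_0^2$. As $R/p$ is a Noetherian domain, $J_0$ is zero or the unit ideal.

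A reflexive module over a regular local ring of dimension two is free. So $C$ vanishes at the prime $(p,u)$, which means that $J_0\neq0$. Thus $J+(p,u)=\mf S$, and therefore $J=\mf S$.
\end{proof}

\subsection{A normal form for the Frobenius}

For the rest of this section we fix a $\mc G$-object $\omega$ in $\Loc^\crys_{\Z_p}(\mf X_\eta)$ of Hodge type $\mu$, and put $\mc E(\Lambda)=T_\et^{-1}(\omega(\Lambda))$. Thus $\mc E$ is a $\Z_p$-linear $\otimes$-functor.

Fix a chart. A closed point of $\Spec(R/p)$ with residue field $k'$ lifts uniquely to a map $x\colon R\to W(k')$ that commutes with $\phi$. We call these maps \emph{Teichm\"uller points}. The map $R\to\prod_xW(k')$ is injective modulo $p$, and hence injective. So the Teichm\"uller points are Zariski dense in the reduced scheme $\Spec(R[1/p])$.

\begin{lem}\label{lem:points}\leavevmode
\begin{enumerate}[leftmargin=.8cm]
\item The functor $\Lambda\mapsto\mc E(\Lambda)_{\mf S}$ is exact. It therefore defines a $\mc G$-torsor $P$ on $U$ with an isomorphism $\varphi\colon\phi^*P[1/d]\isomto P[1/d]$.
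\item Let $x\colon R\to\mc O_F$ be a Teichm\"uller point. For any trivializations of the pullbacks of $P$ and $\phi^*P$ along $x\colon R\pow d\to\ov F\pow d$, the pullback of $\varphi$ lies in $\mc G(\ov F\pow d)\,\mu(d)\,\mc G(\ov F\pow d)$.
\end{enumerate}
\end{lem}

\begin{proof}
A short exact sequence in $\Rep_{\Z_p}(\mc G)$ gives a complex of vector bundles on $U$, whose exactness can be checked on fibers. The complex is split exact over $\mf S[1/p]$, because representations of $\mc G_{\Q_p}$ are semisimple. Every other point of $U$ lifts to $\Spec(\mf S[1/d]^\wedge_p)$, where the complex is exact by Theorem \ref{thm:GR}(1). This proves (1).

For (2), use the Cartan decomposition to write the pullback of $\varphi$ as $a\nu(d)b$, with $a,b$ in $\mc G(\ov F\pow d)$ and $\nu$ a cocharacter of $\mc G_{\ov F}$. The reduction modulo $d$ of
\[
\{m\in\Lambda\otimes\ov F\pow d:a\nu(d)b\,m\in d^i(\Lambda\otimes\ov F\pow d)\}
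\]
is the translate by $b(0)^{-1}$ of the part of $\Lambda_{\ov F}$ where $\nu$ has weights at least $i$. Since $x$ commutes with $\phi$, the map $\mf S\to\mc O_F\pow u$ is a map of prisms over $\mf X$. So by Theorem \ref{thm:Kisin} we have just computed the Hodge filtration at $x$. Two cocharacters that split the same filtered fiber functor are conjugate, so $\nu$ is conjugate to $\mu$.
\end{proof}

\begin{prop}\label{prop:normal-form}
After shrinking the chart around any given point, $P$ has a trivialization in which $\varphi=a\mu(d)b$ with $a,b$ in $\mc G(\mf S)$.
\end{prop}

Here $\phi^*P$ has the induced trivialization. So the semilinear Frobenius of $P(\Lambda)=\Lambda\otimes\mc O_U$ is $a\mu(d)b\circ(1\otimes\phi)$.

\begin{proof}
\textbf{Step 1: the adjoint bundle extends.} Consider $\varphi\colon\phi^*P(\mf g)[1/d]\isomto P(\mf g)[1/d]$. We claim that $d\varphi$ and $d\varphi^{-1}$ are regular on $U$. Suppose that $d^m\varphi$ is regular on $U$ for some $m\geqslant2$. Since $\mu$ is minuscule, Lemma \ref{lem:points}(2) shows that the restriction of $d^m\varphi$ to $U\cap V(d)=\Spec(R[1/p])$ vanishes at every Teichm\"uller point. By density this restriction is zero, so $d^{m-1}\varphi$ is regular on $U$. The claim for $\varphi$ follows by descending induction on $m$, and the same argument applies to $\varphi^{-1}$.

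The module $M=\Gamma(U,P(\mf g))$ is finitely generated and reflexive, because $\mf S$ is regular and the complement of $U$ has codimension two. Flat base change gives $\Gamma(U,\phi^*P(\mf g))=\phi^*M$. The maps $d\varphi\colon\phi^*M\to M$ and $d\varphi^{-1}\colon M\to\phi^*M$ have composite $d^2$. As $2\leqslant p-1$, Lemma \ref{lem:projective} shows that $M$ is projective.

\medskip

\noindent\textbf{Step 2: the torsor extends.} A torsor over $\mf S$ under a smooth affine group becomes trivial after shrinking, because a section modulo $(p,u)$ lifts. So we may assume that $P(\mf g)$ is free. We may also assume that $\mc Z_R$ is diagonalizable.

The adjoint representation embeds $\mc G^\ad=\mc G/\mc Z$ as a closed subgroup of $\GL(\mf g)$ (\cite[Proposition 3.3.8 and Theorem 5.3.5]{Con14}). Since $\mc G^\ad$ is reductive, the quotient $Q=\GL(\mf g)/\mc G^\ad$ is affine (\cite[\S6]{CTS79}, \cite[\S9]{Alp14}). A basis of $P(\mf g)$ exhibits the $\mc G^\ad$-torsor $P/\mc Z$ as the pullback of $\GL(\mf g)\to Q$ along a map $U\to Q$. This map extends to $\Spec(\mf S)$, because $\Gamma(U,\mc O)=\mf S$. Thus $P/\mc Z$ extends to $\Spec(\mf S)$, and after shrinking it has a section.

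The preimage of this section in $P$ is a $\mc Z$-torsor on $U$ which induces $P$. A torsor under a diagonalizable group amounts to finitely many line bundles, with trivializations of some of their powers. Line bundles on $U$, and isomorphisms between them, extend to the regular scheme $\Spec(\mf S)$. Hence $P$ extends to $\Spec(\mf S)$, and after shrinking again it is trivial. Now $\varphi$ is given by an element $g$ of $\mc G(\mf S[1/d])=\mc G(R\lau d)$.

\medskip

\noindent\textbf{Step 3: the relative position.} Let $\Gr$ be the affine Grassmannian of $\mc G$ over $W$. It is the separated ind-scheme obtained by sheafifying the separated presheaf $B\mapsto\mc G(B\lau d)/\mc G(B\pow d)$ (see \cite{PZ13,Zhu17}). The stabilizer in $\mc G_W$ of the point $\mu(d)$ is the parabolic subgroup $\mc P$ attached to $\mu^{-1}$. The orbit map $\mc G_W/\mc P\to\Gr$ is a monomorphism from a proper scheme, and so is a closed immersion. Since $\mu$ is minuscule, the orbits of $\mu(d)$ in $\Gr(\ov F)$ under $\mc G(\ov F)$ and under $\mc G(\ov F\pow d)$ coincide (see \cite[\S2.1]{Zhu17}).

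By Lemma \ref{lem:points}(2), the preimage of $\mc G_W/\mc P$ under $g\colon\Spec(R)\to\Gr$ is therefore a closed subscheme whose ideal is killed by every Teichm\"uller point. This ideal is zero, so $g$ defines an $R$-point of $\mc G_W/\mc P$. After shrinking, this point lifts along the $\mc P$-torsor $\mc G_W\to\mc G_W/\mc P$ to an element $a$ of $\mc G(R)$. Then $b=\mu(d)^{-1}a^{-1}g$ lies in $\mc G(R\pow d)=\mc G(\mf S)$.
\end{proof}

\subsection{Construction of the \texorpdfstring{$F$-gauge}{F-gauge}}\label{ss:construction}

Let $S$ be an object of $\mf X_\qrsp$ for which $I$ has a generator $d$. Let $M$ be a finite free $\Prism_S$-module with a $\phi$-semilinear map $\varphi\colon M\to M[1/I]$. Define
\[
\Fil^iM=\{m\in M:\varphi(m)\in I^iM\},\qquad\Rees(M)=\bigoplus_{i\in\Z}\Fil^iM\cdot t^{-i},\qquad\Phi(mt^{-i})=\varphi(m)t^{-i}.
\]
These definitions involve no choices, and they are functorial in $(M,\varphi)$. Call a basis $(e_\nu)$ of $M$ \emph{adapted}, with weights $r_\nu\in\Z$, if the elements $f_\nu=d^{-r_\nu}\varphi(e_\nu)$ also form a basis of $M$.

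\begin{lem}\label{lem:adapted}
If $M$ has an adapted basis $(e_\nu)$, then $\Rees(M)$ is free over $\mc R_S$ with basis $(e_\nu t^{-r_\nu})$, and $(\Rees(M),\Phi)$ defines a vector bundle on $S^\syn$ with underlying $F$-crystal $(M,\varphi)$. For modules that have adapted bases, this construction commutes with tensor products and with base change in $S$.
\end{lem}

\begin{proof}
We have $\varphi(\sum_\nu c_\nu e_\nu)=\sum_\nu\phi(c_\nu)d^{r_\nu}f_\nu$. Hence
\[
\Fil^iM=\bigoplus_\nu\mc N^{i-r_\nu}e_\nu.
\]
This gives the basis of $\Rees(M)$, and shows that $\tau^*\Rees(M)=M$. The map $\Phi$ sends $e_\nu t^{-r_\nu}$ to $(dt^{-1})^{r_\nu}f_\nu$, and $dt^{-1}$ is a unit of $\bigoplus_iI^it^{-i}$. So the linearization of $\Phi$ is bijective, and \ref{G1} applies. Tensor products and base changes of adapted bases are adapted. Hence the natural maps
\[
\Rees(M)\otimes_{\mc R_S}\Rees(M')\to\Rees(M\otimes M'),\qquad\Rees(M)\otimes_{\mc R_S}\mc R_{S'}\to\Rees(M\otimes_{\Prism_S}\Prism_{S'})
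\]
carry bases to bases.
\end{proof}

\begin{thm}\label{thm:general}
In the setting of Notation \ref{nota:general}, let $\omega$ be a $\mc G$-object in $\Loc^\crys_{\Z_p}(\mf X_\eta)$ of Hodge type $\mu$. There is a $\mc G$-object $\omega_\syn$ in $\Vect(\mf X^\syn)$ with an isomorphism $T_\et\circ\omega_\syn\simeq\omega$. This pair is unique up to unique isomorphism, and $\omega_\syn$ is of type $\mu$.
\end{thm}

\begin{proof}
By \ref{G3} and Theorem \ref{thm:GR}(2), the functor $T_\et$ is fully faithful on $\Vect(\mf X^\syn)$. This gives uniqueness.

For existence, cover $\mf X$ by charts as in Proposition \ref{prop:normal-form}. For each of them let $\mf S_\perf$ be the $(p,d)$-adic completion of $\varinjlim_\phi\mf S$. The ring
\[
R_\infty=\mf S_\perf/d=R[p^{1/p^\infty},x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}]^\wedge_p
\]
is a perfectoid quasi-syntomic cover of $R$, and $\Prism_{R_\infty}=\mf S_\perf$. Changing the trivialization of $P$ over $U(\mf S_\perf)$ by an element $c$ of $\mc G(\mf S_\perf)$ replaces $a\mu(d)b$ with $c^{-1}a\mu(d)b\,\phi(c)$. As $\phi$ is bijective on $\mf S_\perf$, we may take $c=\phi^{-1}(b^{-1})$. The Frobenius then becomes
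\begin{equation}\label{eq:normal-form}
\varphi=a'\mu(d)\circ(1\otimes\phi),\qquad a'\in\mc G(\mf S_\perf).
\end{equation}

Let $\ms B\subseteq\mf X_\qrsp$ be the covering sieve of those $S$ that receive a map, over $\mf X$, from one of the rings $R_\infty$. For $S$ in $\ms B$ put
\[
M_S(\Lambda)=\Gamma\big(U(\Prism_S),\mc E(\Lambda)_{\Prism_S}\big).
\]
By \eqref{eq:Hartogs}, a choice of map $R_\infty\to S$ identifies $M_S$ with the $\otimes$-functor $\Lambda\mapsto\Lambda\otimes\Prism_S$, with Frobenius \eqref{eq:normal-form}. In particular $M_S(\Lambda)$ is finite free, restricts to $\mc E(\Lambda)_{\Prism_S}$ on $U(\Prism_S)$, and commutes with base change in $S$. For $e$ in $\Lambda'_j$ we have
\[
\varphi(e)=d^j\cdot a'\big((1\otimes\phi)(e)\big).
\]
So $W$-bases of the modules $\Lambda'_j$ together form an adapted basis of $M_S(\Lambda)$, in which $\Lambda'_j$ has weight $j$.

By Lemma \ref{lem:adapted}, the pairs $(\Rees(M_S(\Lambda)),\Phi)$ define vector bundles on $S^\syn$, compatibly with tensor products in $\Lambda$ and with base change in $S$. Neither these bundles nor the compatibility maps depend on the choice of $R_\infty\to S$. By \ref{G2} they descend to a $\Z_p$-linear $\otimes$-functor
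\[
\omega_\syn\colon\Rep_{\Z_p}(\mc G)\to\Vect(\mf X^\syn).
\]
For a chosen map $R_\infty\to S$, Lemma \ref{lem:adapted} gives an isomorphism of $\otimes$-functors
\[
\Rees(M_S(\Lambda))\simeq\bigoplus_j\Lambda'_j\otimes_W\mc R_S\,t^{-j}.
\]
Hence $\omega_\syn$ is exact and of type $\mu$. Finally, the Laurent $F$-crystals of $\omega_\syn(\Lambda)$ and of $\mc E(\Lambda)$ both take the value $M_S(\Lambda)[1/I]^\wedge_p$ on $\Prism_S$, naturally in $\Lambda$ and in $S\in\ms B$, and compatibly with tensor products. By \ref{G2} they are isomorphic, so $T_\et\circ\omega_\syn\simeq T_\et\circ\mc E\simeq\omega$.
\end{proof}

\section{Syntomic realization functors on Shimura varieties of abelian type}

We now deduce Theorem \ref{thmi:A} by checking the hypotheses of Theorem \ref{thm:general}.

\subsection{Notation and integral canonical models}\label{ss:shimura-notation}

\begin{nota}\label{nota:shimura}
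Throughout this section:
\begin{itemize}[leftmargin=.25in,label=$\diamond$]
\item $(\mb G,\mb X)$ is a Shimura datum of abelian type, and $\mb X^+$ is a connected component of $\mb X$;
\item $\mc G$ is a reductive $\Z_p$-model of $\mb G_{\Q_p}$, $\K_0=\mc G(\Z_p)$, and $\K^p\subseteq\mb G(\A_f^p)$ is a neat compact open subgroup;
\item $E$ is the completion of the reflex field $\mb E$ at a $p$-adic place (it is unramified over $\Q_p$), and $E^\ur\subseteq\ov E$ is its maximal unramified extension, with ring of integers $\mc O^\ur$;
\item we fix an isomorphism $\ov E\simeq\C$ over $\mb E$;
\item $\Sh_{\K_0\K^p}$ is the Shimura variety over $E$, and $\ms S_{\K^p}$ is its integral canonical model over $\mc O_E$;
\item $\mb G^c$ is the quotient of $\mb G$ by the smallest $\Q$-subtorus of its center for which the quotient of the center has equal $\Q$-rank and $\R$-rank, and $\mc G^c$ is the corresponding reductive quotient of $\mc G$;
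\item $\mu_h^c\colon\bb G_{m,\mc O_E}\to\mc G^c_{\mc O_E}$ represents the class of the Hodge cocharacters. It exists by \cite[Lemma 1.1.3]{Kot84}, and it is minuscule by the axioms for a Shimura datum.
\end{itemize}
\end{nota}

The tower of Shimura varieties with varying level at $p$ defines a $\mc G^c$-object $\omega_{\K^p,\et}$ in $\Z_p$-local systems on $\Sh_{\K_0\K^p}$, compatible with pullback along prime-to-$p$ Hecke maps (see \cite[\S1.5]{KSZ21}). Its restriction to $(\wh{\ms S}_{\K^p})_\eta$ is $\omega_{\K^p,\an}$. Put $\Gamma=\mb G(\Q)_+\cap\K_0\K^p$, where $\mb G(\Q)_+$ is the stabilizer of $\mb X^+$. On the component $\Gamma\backslash\mb X^+$ of $\Sh_{\K_0\K^p}(\C)$, the local system $\omega_{\K^p,\et}(\Lambda)$ is $\Gamma\backslash(\mb X^+\times\Lambda)$.

We use the following facts. The first two are part of the construction of $\ms S_{\K^p}$, and the third concerns only the generic fiber.
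\begin{enumerate}[label=(S\arabic*),leftmargin=1.2cm]
\item\label{S1} The schemes $\ms S_{\K^p}$ are smooth over $\mc O_E$, the prime-to-$p$ Hecke maps between them are finite \'etale, and $\varprojlim_{\K^p}\ms S_{\K^p}(\mc O^\ur)=\varprojlim_{\K^p}\Sh_{\K_0\K^p}(E^\ur)$ by the extension property (\cite[Corollary 3.4.14]{Kis10}). The geometric connected components of the tower are defined over $E^\ur$, and $\mb G(\A_f^p)$ permutes them transitively (\cite[2.2.4 and 2.2.5]{Kis10}). We write $\ms S^+$ for the component of $(\ms S_{\K^p})_{\mc O^\ur}$ with complex points $\Gamma\backslash\mb X^+$.
\item\label{S2} There are a Shimura datum $(\mb G_1,\mb X_1)$ of Hodge type, a reductive model $\mc G_1$, and a central isogeny $\mb G_1^\der\to\mb G^\der$ which extends to the $\Z_p$-models and identifies a component of $\mb X_1$ with $\mb X^+$, such that the following holds. Define $\Gamma_1$ and $\ms S_1^+$ as above, for a level $\K_1^p$. If $\K^p$ and then $\K_1^p$ are small enough, then $\Gamma_1$ lies in $\mb G_1^\der(\Q)$ and maps into $\Gamma$, and the map $\Gamma_1\backslash\mb X^+\to\Gamma\backslash\mb X^+$ comes from a finite \'etale cover $\ms S_1^+\to\ms S^+$. Moreover $\ms S_1^+$ carries an abelian scheme $\ms A$ whose rational homology on $\Gamma_1\backslash\mb X^+$ is the local system attached to a faithful representation $V_1$ of $\mb G_1$ (\cite[\S2.3 and \S3.4]{Kis10}, \cite[\S2.5]{Lov17b}).
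\item\label{S3} At each point of $\Sh_{\K_0\K^p}$ over a finite extension of $E$, the $\mc G^c$-object $\omega_{\K^p,\et}$ is de Rham, and its filtered fiber functor is of type $-\mu_h^c$ in the sense of Definition \ref{defn:Hodge-type} (\cite[Lemma 4.8 and Corollary 4.9]{LZ17}, \cite[Theorem 1.2]{DLLZ23}).
\end{enumerate}

\subsection{Crystallinity of the \'etale realization}

Crystalline $\Q_p$-local systems on generic fibers of smooth formal schemes are stable under direct sums, tensor products, duals, subquotients, and pullback. Being crystalline is \'etale local on the formal scheme (see \cite[Chapter 8]{Bri08} and \cite[\S3]{TT19}), and for a Galois representation it depends only on the action of inertia. The rational Tate module of an abelian scheme is crystalline (e.g., by \cite[Theorem B]{GR24}).

The crystallinity of $\omega_{\K^p,\an}$ is known (cf.\ \cite{Lov17a}). We include a proof, which combines a standard choice of special point with the familiar device of taking homomorphisms over the geometric generic fiber.

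\begin{lem}\label{lem:special-point}
There is a point of $\ms S^+(\mc O^\ur)$ at which the stalk of $\omega_{\K^p,\et}(\Lambda)[1/p]$ is crystalline for every $\Lambda$ in $\Rep_{\Z_p}(\mc G^c)$.
\end{lem}

\begin{proof}
Choose a maximal torus of $\mc G$, and a maximal torus of $\mb G_\R$ through which some point of $\mb X^+$ factors. Pick regular elements of their Lie algebras over $\Q_p$ and $\R$, and approximate both by one element of $\mathrm{Lie}(\mb G)$. If the approximation is close enough, the centralizer of this element is a maximal torus $\mb T\subseteq\mb G$ that is conjugate to the first torus under $\K_0$ and to the second under $\mb G(\R)^+$. So $\mb T_{\Q_p}$ extends to a torus $\mc T\subseteq\mc G$, and some $h$ in $\mb X^+$ factors through $\mb T_\R$.

Let $F/E$ be a finite unramified extension that splits $\mc T$, and let
\[
r=N_{F/\Q_p}\circ\mu_h\colon\Res_{F/\Q_p}\bb G_m\to\mb T_{\Q_p}.
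\]
Then $r(\mc O_F^\times)\subseteq\mc T(\Z_p)\subseteq\K_0$. Let $\chi\colon\Gal(\ov E/E^\ur)\to\mc O_F^\times$ be the Lubin--Tate character of $F$. By the reciprocity law that defines canonical models (\cite[\S2.2]{Del79}), an element $\gamma$ of $\Gal(\ov E/E^\ur)$ sends the point $[h,1]$ at infinite level to $[h,r(\chi(\gamma))^{\pm1}]$. The sign depends only on conventions and plays no role.

The image of $[h,1]$ in $\varprojlim_{\K^p}\Sh_{\K_0\K^p}$ is therefore defined over $E^\ur$, and by \ref{S1} it gives a point of $\ms S^+(\mc O^\ur)$. At this point, inertia acts on the stalk of $\omega_{\K^p,\et}(\Lambda)[1/p]$ through $\chi$ followed by an algebraic representation of $\Res_{F/\Q_p}\bb G_m$. The standard representation $F$ of this torus is faithful. So, as a representation of inertia, the stalk is a summand of a tensor construction on the rational Tate module of a Lubin--Tate group. Hence it is crystalline.
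\end{proof}

\begin{prop}\label{prop:crystalline}
For every $\Lambda$ in $\Rep_{\Z_p}(\mc G^c)$, the local system $\omega_{\K^p,\an}(\Lambda)$ is crystalline.
\end{prop}

\begin{proof}
The assertion is \'etale local on $\ms S_{\K^p}$. By \ref{S1} we may shrink $\K^p$ and consider only the component $\ms S^+$, and by \ref{S2} we may pull back to $\ms S_1^+$. The point of Lemma \ref{lem:special-point} lifts to a point $y$ of $\ms S_1^+(\mc O^\ur)$. Choose a finite unramified extension $F/E$ such that $\ms S_1^+\to\ms S^+$, $\ms A$, and $y$ are defined over $\mc O_F$. Let $\ms Y$ be the resulting model of $\ms S_1^+$. Its generic fiber $Y$ is geometrically connected. Let $\bb V$ be the pullback of $\omega_{\K^p,\et}(\Lambda)[1/p]$ to $Y$. We must show that $\bb V$ is crystalline on $\wh{\ms Y}_\eta$.

On $Y(\C)=\Gamma_1\backslash\mb X^+$, the monodromy of $\bb V$ is the restriction to $\Gamma_1$ of the algebraic representation $\Lambda[1/p]$ of $(\mb G_1^\der)_{\Q_p}$. This representation is a summand of a tensor construction on $V_1\otimes\Q_p$. Let $\bb W$ be the same tensor construction on the rational Tate module of $\ms A$ over $Y$. Then $\bb W$ is crystalline on $\wh{\ms Y}_\eta$, and there is a surjection $\bb W|_{Y_{\ov E}}\to\bb V|_{Y_{\ov E}}$.

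Consider the $\Gal(\ov E/F)$-representation
\[
H=\Hom\big(\bb W|_{Y_{\ov E}},\bb V|_{Y_{\ov E}}\big).
\]
As $Y_{\ov E}$ is connected, $H$ is a subrepresentation of $\Hom(\bb W_y,\bb V_y)$. Both stalks are crystalline, so $H$ is crystalline. Viewing $H$ as a local system on $Y$, evaluation gives a map $H\otimes\bb W\to\bb V$ over $Y$, which is surjective by the previous paragraph. So on $\wh{\ms Y}_\eta$ the local system $\bb V$ is a quotient of a crystalline one.
\end{proof}

\subsection{The syntomic realization functor}

\begin{thm}\label{thm:shimura}
In the setting of Notation \ref{nota:shimura}, there is a $\mc G^c$-object $\omega_{\K^p,\syn}$ in $\Vect((\wh{\ms S}_{\K^p})^\syn)$ with an isomorphism $T_\et\circ\omega_{\K^p,\syn}\simeq\omega_{\K^p,\an}$. This pair is unique up to unique isomorphism, and $\omega_{\K^p,\syn}$ is of type $-\mu_h^c$. It is compatible with pullback along prime-to-$p$ Hecke maps.
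\end{thm}

\begin{proof}
The formal scheme $\wh{\ms S}_{\K^p}$ is smooth over $\mc O_E$, which is unramified over $\Z_p$. The group $\mc G^c$ is reductive and $-\mu_h^c$ is minuscule. The $\mc G^c$-object $\omega_{\K^p,\an}$ is crystalline by Proposition \ref{prop:crystalline}, and it has Hodge type $-\mu_h^c$ by \ref{S3}. So Theorem \ref{thm:general} applies. The last assertion follows from uniqueness and the corresponding property of $\omega_{\K^p,\an}$.
\end{proof}

\end{document}
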